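\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{introtheorem}{Theorem}
 \newtheorem{introcorollary}[introtheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}

\title[An elementary construction of complete bounded curves]{
  An elementary construction of complete bounded\\
  holomorphic curves in $\C^2$ with arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'\i n, Umehara and Yamada proved that any closed Riemann surface,
after the removal of suitable discs, has a complete bounded holomorphic
immersion into $\C^2$. We give a short and self-contained proof.
A recursion of Rudin--Shapiro type yields a bounded map of the unit
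disc whose derivative is large on a sequence of annuli. We compose this
map with one meromorphic function, and remove the branch points by
adding a multiple of another. No approximation theorem is used, and no
period problem arises.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Jones}, Jones used the BMO duality theorem to immerse the unit
disc $\D$ into $\C^2$ as a complete bounded holomorphic curve. Examples
of positive genus were then given by Mart\'\i n, Umehara and Yamada.
The purpose of this paper is to give an elementary proof of their
theorem:

\begin{introtheorem}[{\cite[Theorem 1]{MUY}}]\label{thm:main}
 Given a closed Riemann surface $M$ and an integer $N\ge 1$, one can
 find $e\ge N$, points $Q_0,\dots,Q_e\in M$, and open discs
 $U_l\ni Q_l$ with pairwise disjoint closures, such that
 \[
    \Omega:=M\setminus\bigcup_{l=0}^e\overline{U_l}
 \]
 carries a complete bounded holomorphic immersion
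 $X\colon\Omega\to\C^2$.
\end{introtheorem}

Our immersion has the form
\[
   X=F\circ f+(ch,0),
\]
where $f$ and $h$ are meromorphic functions on $M$, $c$ is a constant,
and $F\colon\D\to\C^2$ is a limit of recursively defined polynomial
maps, independent of $M$. Beyond elementary function theory (up to
Montel's theorem), we use only the existence of one nonconstant
meromorphic function on $M$. In particular, the case of the disc is not
assumed.

If $f$ and $h$ are taken instead from two classical theorems, the same
proof recovers the following result of Alarc\'on and Forstneri\v c
\cite{AF}, in which the conformal structure, and hence the number of
ends, is prescribed.

\begin{introcorollary}\label{cor:bordered}
 The interior of any compact connected Riemann surface with nonempty
 boundary has a complete bounded holomorphic immersion into $\C^2$.
\end{introcorollary}

Let us compare this with the earlier constructions, which are surveyed
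in \cite{Survey}. The proof in \cite{MUY} starts from a complete bounded
null disc in $\C^3$, whose existence is itself a difficult theorem
\cite{AL,FMUY}, and solves a period problem by a method of L\'opez
\cite{Lopez}. Alarc\'on and L\'opez \cite{AL} obtain every topological
type by repeated Runge--Mergelyan approximation. Their construction was
simplified in \cite{AF}. There each step divides the boundary into
arcs, exposes their endpoints, solves an approximate Riemann--Hilbert
problem on each arc, and glues the solutions.

From these works we keep one idea, which is due to Nadirashvili
\cite{Nadi}: if the $k$-th step pushes the boundary by about $1/k$
orthogonally to the position vector, then the radius grows only by about
$1/k^2$. For a polynomial map into $\C^2$, this push can be made along
the whole unit circle at once, by the exact formula \eqref{eq:step}.
The formula is not new. It is the recursion of Rudin--Shapiro type
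\cite{Rudin} with which Fournier \cite{Fournier} prescribed lacunary
coefficients of bounded functions (cf.\ also \cite{Clunie}), and such a
recursion was recently applied to pairs of Bloch functions in
\cite{HXZ}. It can also be viewed as an explicit case of the
Riemann--Hilbert deformation in \cite{AF}. The use of lacunary powers of
$z$ to create length is in the spirit of \cite{Jones}. Composing
complete discs with proper maps is an idea of Forn\ae ss, used in
\cite[Corollary 1]{AF} with targets of higher dimension.

Our contribution is to observe that the recursion gives a
\emph{pointwise} lower bound for $|F'|$ on entire annuli, and that this
one bound proves the theorem in every genus. A divergent path cannot go
around the annuli, so no labyrinths or exposed points are needed. The
bound also survives the addition of any map with bounded derivative, so
the branch points can be removed once, at the very end.

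Finally, we remark that our argument concerns curves in $\C^2$ only.
We do not reprove the corollary of \cite{MUY} on minimal and maximal
surfaces, nor the properness in a ball obtained in \cite{AL,AF}.

\section{Preliminaries}\label{sec:prelim}

We denote by $|\cdot|$ the Euclidean norm of $\C^2$. A piecewise $C^1$
path $\gamma\colon[0,1)\to\Omega$ is \emph{divergent} if it eventually
stays outside each compact subset of $\Omega$. An immersion
$X\colon\Omega\to\C^2$ is \emph{complete} if $\int_\gamma|dX|=\infty$
for every such path.

Let $\Omega$ be a relatively compact domain with nonempty boundary in a
Riemann surface. We call a pair $(f,h)$ of functions, holomorphic near
$\overline\Omega$, \emph{admissible} if
\begin{equation}\label{eq:admissible}
\begin{aligned}
   |f|<1\quad&\text{and}\quad dh\ne0
        &&\text{at every point of $\Omega$},\\
   |f|=1\quad&\text{and}\quad df\ne0
        &&\text{at every point of $\partial\Omega$}.
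\end{aligned}
\end{equation}

\begin{lemma}\label{lem:domain}
 For any $M$ and $N$, some domain $\Omega$ of the form described in
 Theorem~\ref{thm:main} has an admissible pair.
\end{lemma}

\begin{proof}
 Let $h\colon M\to\C\cup\{\infty\}$ be a nonconstant meromorphic
 function. It is surjective and has finitely many critical values.
 Choose distinct numbers $a_1,\dots,a_s\in\C$ $(s\ge N)$ which include
 all the finite critical values, and set
 \[
    g:=h+\sum_{j=1}^s\frac1{h-a_j}.
 \]
 The poles $Q_0,\dots,Q_e$ of $g$ are exactly the points of
 $h^{-1}(\{a_1,\dots,a_s,\infty\})$. Thus $e\ge N$, and away from these
 points $h$ is holomorphic with $dh\neq0$.

 Take pairwise disjoint coordinate discs $(V_l,w_l)$ centered at $Q_l$
 in which $g=w_l^{-m_l}$, where $m_l$ is the order of the pole. Outside
 these discs $g$ is bounded. So, for large $R$, the set $\{|g|\ge R\}$
 is the union of the closures of the discs
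 \[
    U_l:=\{|w_l|<R^{-1/m_l}\}\Subset V_l ,
 \]
 on whose boundaries $|g|=R$ and $dg\ne0$. Its complement $\Omega$ is
 connected, and $(f,h)$ is admissible for $f:=g/R$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection*{The map of the disc}
For $n\ge3$, consider the closed annulus of width $1/n$
\[
   A_n:=\Bigl\{z\in\C\,;\,1-\frac2n\le|z|\le1-\frac1n\Bigr\}\subset\D .
\]

\begin{lemma}\label{lem:step}
 Let $t>0$, and let $P\colon\C\to\C^2$ be a polynomial map whose norm
 on $\partial\D$ is a constant $\rho\ge8$. Then there are polynomial
 maps $P_n$, defined for all large $n$, such that
 \begin{enumerate}
  \item\label{item:norm}
        $|P_n|=\rho\sqrt{1+t^2}$ on $\partial\D$,
  \item\label{item:close}
        $P_n'\to P'$ uniformly on compact subsets of $\D$ as
        $n\to\infty$, and
  \item\label{item:large}
        $|P_n'|>tn$ on $A_n$.
 \end{enumerate}
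\end{lemma}

\begin{proof}
 Write $P=(p,q)$, where $p$ and $q$ have degree at most $d$.
 For $n>d$ we set
 \begin{equation}\label{eq:step}
    P_n(z):=P(z)+tz^nG(z),\qquad
    G(z):=\Bigl(-\overline{q(1/\bar z)},\ \overline{p(1/\bar z)}\Bigr).
 \end{equation}
 Here $G$ is a polynomial in $1/z$ of degree at most $d$. Hence $P_n-P$
 is a combination of $z^{n-d},\dots,z^n$ with coefficients independent
 of $n$. So $P_n$ is a polynomial map, and \eqref{item:close} holds.

 On $\partial\D$ we have $G=(-\bar q,\bar p)$. This vector has norm
 $\rho$ and is Hermitian orthogonal to $P$, which gives
 \eqref{item:norm}.

 Differentiating \eqref{eq:step}, we get
 \[
    \frac{P_n'}{tn}=z^{n-1}G+\frac1n\Bigl(\frac{P'}{t}+z^nG'\Bigr).
 \]
 Since $P'$ and $G'$ are bounded on $\{1/2\le|z|\le1\}$, the last term
 is $O(1/n)$, uniformly on $A_n$. Moreover, $\min_{A_n}|G|\to\rho$ by
 uniform continuity, and
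 $\min_{A_n}|z|^{n-1}=(1-2/n)^{n-1}\to\exp(-2)$. Therefore
 \[
    \liminf_{n\to\infty}\ \min_{A_n}\frac{|P_n'|}{tn}
       \ge 8\exp(-2)>1,
 \]
 and \eqref{item:large} holds for all large $n$.
\end{proof}

\begin{proposition}\label{prop:disc}
 There are a bounded holomorphic map $F\colon\D\to\C^2$ and integers
 $n_0=1,n_1,n_2,\dots$ such that, for every $k\ge1$,
 \begin{equation}\label{eq:F}
    n_k>2n_{k-1}\qquad\text{and}\qquad
    |F'|\ge\frac{n_k}{k}\quad\text{on $A_{n_k}$}.
 \end{equation}
\end{proposition}

\begin{proof}
 Starting from the constant map $F_0=(8,0)$, we construct polynomial
 maps $F_k$ and integers $n_k>2n_{k-1}$ satisfying
 \begin{align}
   |F_k|&=8\prod_{j=1}^k\sqrt{1+j^{-2}}
        &&\text{on $\partial\D$},\label{eq:ind1}\\
   |F_k'|&>n_j/j
        &&\text{on $A_{n_j}$}\quad(j=1,\dots,k).\label{eq:ind2}
 \end{align}
 Given $F_{k-1}$, apply Lemma~\ref{lem:step} with $P=F_{k-1}$ and
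 $t=1/k$, and set $F_k:=P_{n_k}$ for a sufficiently large
 $n_k>2n_{k-1}$. Then \eqref{item:norm} gives \eqref{eq:ind1}, and
 \eqref{item:large} gives \eqref{eq:ind2} for $j=k$. The conditions for
 $j<k$ are finitely many strict inequalities on compact subsets of
 $\D$, so they pass from $F_{k-1}$ to $F_k$ by \eqref{item:close}.

 Since $\sum j^{-2}<\infty$, \eqref{eq:ind1} and the maximum principle
 show that the $F_k$ are uniformly bounded on $\D$. By Montel's
 theorem, a subsequence converges locally uniformly, together with its
 derivatives, to a bounded holomorphic map $F$. Passing to the limit in
 \eqref{eq:ind2} for each fixed $j$, we obtain \eqref{eq:F}.
\end{proof}

The first inequality in \eqref{eq:F} implies that the annuli $A_{n_k}$
are pairwise disjoint, and that $n_k/k\to\infty$. We write $F=(u,v)$.
As $F$ is not constant, we may assume that $v$ is not constant, by
exchanging the components if necessary.

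\subsection*{The immersion $X$}
Let $\Omega$ be any domain with an admissible pair $(f,h)$, for instance
the one in Lemma~\ref{lem:domain}. For $c\in\C$, we set
\[
   X:=F\circ f+(ch,0)=(u\circ f+ch,\ v\circ f)\colon
   \Omega\longrightarrow\C^2 .
\]
This holomorphic map is bounded, because $F$ is bounded and
$\overline\Omega$ is compact. Since $v\circ f$ is not constant, the zero
set $Z\subset\Omega$ of its differential is at most countable. So,
recalling that $dh\ne0$ on $\Omega$, we can fix
\[
   c\notin\Bigl\{-\frac{d(u\circ f)}{dh}(x)\,;\,x\in Z\Bigr\}.
\]
Then the first component of $dX$ has no zeros on $Z$, and the second has
none outside $Z$. Hence $X$ is an immersion.

\subsection*{Completeness of $X$}
By \eqref{eq:admissible}, the finitely many zeros of $df$ in
$\overline\Omega$ lie in $\{|f|<r\}$ for some $r<1$. Thus $|c\,dh/df|$
is bounded by a constant $C$ on the compact set
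$\overline\Omega\cap\{|f|\ge r\}$. For all large $k$ we have
$1-2/n_k\ge r$ and $n_k/k\ge2C$, and then \eqref{eq:F} gives
\begin{equation}\label{eq:metric}
   |dX|\ge\Bigl(\frac{n_k}{k}-C\Bigr)|df|\ge\frac{n_k}{2k}\,|df|
   \qquad\text{on $\Omega\cap f^{-1}(A_{n_k})$}.
\end{equation}

Let $\gamma$ be a divergent path in $\Omega$. Then $|f|\to1$ along
$\gamma$, by \eqref{eq:admissible}. Take $k_0$ so large that
\eqref{eq:metric} holds and $|f(\gamma(0))|<1-2/n_k$ for all $k\ge k_0$.
For each such $k$, there is a subarc $\gamma_k$ of $\gamma$ for which
$f\circ\gamma_k$ lies in $A_{n_k}$ and joins its two boundary circles.
In particular, $\int_{\gamma_k}|df|\ge1/n_k$. These subarcs are pairwise
disjoint because the annuli are, and so
\[
   \int_\gamma|dX|
   \ \ge\ \sum_{k\ge k_0}\frac{n_k}{2k}\int_{\gamma_k}|df|
   \ \ge\ \sum_{k\ge k_0}\frac1{2k}=\infty .
\]
Hence $X$ is complete, and Theorem~\ref{thm:main} is proved.\qed

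\section{Proof of the corollary}

Let $\overline\Omega$ be a compact connected Riemann surface with
nonempty boundary. We regard its interior $\Omega$ as a domain with real
analytic boundary in the double $\widehat\Omega$. By
Section~\ref{sec:main}, it suffices to find an admissible pair. We use
the following two theorems, neither of which was needed for
Theorem~\ref{thm:main}:
\begin{itemize}
 \item (Ahlfors \cite{Ahlfors}) There is a nonconstant continuous
       function $f$ on $\overline\Omega$, holomorphic on $\Omega$, with
       $|f|=1$ on $\partial\Omega$.
 \item (Gunning--Narasimhan \cite{GN}) Every open Riemann surface has a
       holomorphic function $h$ without critical points.
\end{itemize}
The function $f$ extends holomorphically across $\partial\Omega$ by
reflection, and $|f|<1$ on $\Omega$ by the maximum principle. Hopf's
lemma, applied near $\partial\Omega$ to the harmonic function $\log|f|$,
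shows that $df\ne0$ on $\partial\Omega$. We take $h$ on the open surface
obtained by deleting from $\widehat\Omega$ one point outside
$\overline\Omega$. Then $(f,h)$ is admissible, which proves
Corollary~\ref{cor:bordered}.\qed

\begin{thebibliography}{99}

\bibitem{Ahlfors}
L.~V. Ahlfors,
\emph{Open Riemann surfaces and extremal problems on compact
subregions},
Comment. Math. Helv. \textbf{24} (1950), 100--134.

\bibitem{Survey}
A.~Alarc\'on,
\emph{The Yang problem for complete bounded complex submanifolds:
a survey},
arXiv:2212.08521.

\bibitem{AF}
A.~Alarc\'on and F.~Forstneri\v c,
\emph{Every bordered Riemann surface is a complete proper curve in a
ball},
Math. Ann. \textbf{357} (2013), 1049--1070; arXiv:1207.5634.

\bibitem{AL}
A.~Alarc\'on and F.~J. L\'opez,
\emph{Null curves in $\C^3$ and Calabi--Yau conjectures},
Math. Ann. \textbf{355} (2013), 429--455.

\bibitem{Clunie}
J.~Clunie,
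\emph{On the derivative of a bounded function},
Proc. London Math. Soc. (3) \textbf{14a} (1965), 58--68.

\bibitem{FMUY}
L.~Ferrer, F.~Mart\'\i n, M.~Umehara and K.~Yamada,
\emph{A construction of a complete bounded null curve in $\C^3$},
Kodai Math. J. \textbf{37} (2014), 59--96.

\bibitem{Fournier}
J.~J.~F. Fournier,
\emph{An interpolation problem for coefficients of $H^\infty$
functions},
Proc. Amer. Math. Soc. \textbf{42} (1974), 402--408.

\bibitem{GN}
R.~C. Gunning and R.~Narasimhan,
\emph{Immersion of open Riemann surfaces},
Math. Ann. \textbf{174} (1967), 103--108.

\bibitem{HXZ}
B.~Hu, J.~Xiao and X.~Zhou,
\emph{On the growth of Bloch functions},
arXiv:2607.23399.

\bibitem{Jones}
P.~W. Jones,
\emph{A complete bounded complex submanifold of $\C^3$},
Proc. Amer. Math. Soc. \textbf{76} (1979), 305--306.

\bibitem{Lopez}
F.~J. L\'opez,
\emph{Hyperbolic complete minimal surfaces with arbitrary topology},
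Trans. Amer. Math. Soc. \textbf{350} (1998), 1977--1990.

\bibitem{MUY}
F.~Mart\'\i n, M.~Umehara and K.~Yamada,
\emph{Complete bounded holomorphic curves immersed in $\C^2$ with
arbitrary genus},
Proc. Amer. Math. Soc. \textbf{137} (2009), 3437--3450;
arXiv:0810.5193.

\bibitem{Nadi}
N.~Nadirashvili,
\emph{Hadamard's and Calabi--Yau's conjectures on negatively curved and
minimal surfaces},
Invent. Math. \textbf{126} (1996), 457--465.

\bibitem{Rudin}
W.~Rudin,
\emph{Some theorems on Fourier coefficients},
Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

\end{thebibliography}
\end{document}
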